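\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\cP}{\mathcal P}
\newcommand{\cB}{\mathcal B}
\newcommand{\cF}{\mathcal F}
\DeclareMathOperator{\inte}{int}
\DeclareMathOperator{\relint}{relint}

\begin{document}

\title{A short proof of the translative integral formula\\ for local functionals on polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Weil proved an iterated translative integral formula for functionals on convex polytopes that have a local extension. We derive this formula and the underlying representation theorem from the axioms by one linear substitution, for any number of polytopes at once.
\end{abstract}

\section{Introduction}

Translative integral geometry evaluates a functional on the intersection of a fixed body with translates of other bodies and integrates over the translations. For curvature measures, the basic formulas are due to Schneider and Weil \cite{SW86} for two convex bodies and to Weil \cite{W90} for finitely many. They are the main geometric tool for Boolean models that are not isotropic (see \cite{SW}). Weil later found that, for polytopes, neither additivity nor continuity is needed. It suffices that the functional is the total mass of a translation covariant, locally determined measure \cite[Theorem 5.1]{W1}. The applications in \cite{W1} and the extension to convex bodies in \cite{W2} rest on this theorem.

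Weil's proof adapts those of \cite[Theorems 5.2.2 and 6.4.1]{SW}, and the survey \cite{HW} takes the same route. The measure is first represented as a sum over faces. One then shows that, for almost all $x$, the faces of $P\cap(Q+x)$ come from pairs of faces in general position, checks measurability in $x$, and integrates for each such pair. The formula for $k$ polytopes follows by induction, with the help of a recursion for subspace determinants.

The goal of this note is a simpler proof. We decompose the Borel sets on which the measures are evaluated, and leave the intersection of the polytopes undivided. If each Borel set lies in a relatively open face, every polytope can be replaced by a cone. Whenever the translated Borel sets meet, the translated cones intersect in a translate of one and the same cone. The integrand is therefore known explicitly for \emph{every} translation, and a single linear substitution evaluates the integral. This removes the description of the faces of a generic intersection, the separate measurability argument, the induction and the determinant recursion. The representation as a sum over faces is the case $k=1$ of the result.

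Some ingredients are old. Lemma \ref{cone} is essentially an argument of Schneider \cite[pp.~123--124]{S78}, also used in \cite{KW,W1}; we include its proof. The integral of Lebesgue measure over the intersection of two moving faces is computed in \cite[pp.~185--186]{SW}, and our substitution extends that computation. The differences $y_1-y_i$, which define the substitution, also occur in the treatment of sets of positive reach by means of currents in \cite{R,HR}. The Vandermonde argument in Section 5 is standard (compare \cite{ScW}). Beyond elementary measure theory and basic facts on polytopes, no earlier result is assumed.

\section{Definitions and results}

Let $\cP$ be the space of non-empty convex polytopes in $\R^d$ with the Hausdorff metric, $\cB$ the Borel $\sigma$-algebra of $\R^d$, and $\lambda$ the Lebesgue measure. We write $A^x=A+x$. Two sets \emph{agree on} $U$ if they have the same intersection with $U$.

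A \emph{local kernel} is a map $\Phi:\cP\times\cB\to\R$ such that each $\Phi(P,\cdot)$ is a finite signed measure, each $\Phi(\cdot,A)$ is measurable, and
\begin{itemize}
\item $\Phi(P^x,A^x)=\Phi(P,A)$ for all $x\in\R^d$ (\emph{covariance}),
\item $\Phi(P,A)=\Phi(Q,A)$ if $P$ and $Q$ agree on an open set containing $A$ (\emph{locality}).
\end{itemize}
We put $\Phi(\emptyset,\cdot)=0$. As in \cite{W1}, $\varphi=\Phi(\cdot,\R^d)$ is called a \emph{local functional} with \emph{local extension} $\Phi$. Homogeneity of degree $j$ means $\varphi(\alpha P)=\alpha^j\varphi(P)$, respectively $\Phi(\alpha P,\alpha A)=\alpha^j\Phi(P,A)$, for all $\alpha>0$. (The value $\alpha=0$, admitted in \cite{W1}, has to be excluded in degree $0$, as the number of vertices shows.)

By a \emph{cone} we mean a convex polyhedral cone $N$ with apex $0$. Its polar cone $N^\circ$ contains the subspace $N^\perp$ and is invariant under translations by vectors of $N^\perp$. The spherical polytopes $N\cap S^{d-1}$ with $\dim N=d-j$ form the space $\wp^{d-1}_{d-j-1}$, which carries the Hausdorff metric and, for $j=d$, consists of the empty set alone.

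Let $\cF(P)$ be the set of non-empty faces of $P$, including $P$, and $\cF_j(P)$ the set of those of dimension $j$. The normal cone at $F\in\cF(P)$ is $N(P,F)$, and $L(F)=N(P,F)^\perp$ is the linear subspace parallel to $F$. If $E$ is a face or a subspace, $\lambda_E$ denotes the Lebesgue measure of the affine hull of $E$, restricted to $E$. For $F\in\cF_j(P)$, its total mass is $V_j(F)$.

For faces $F_i\in\cF(P_i)$, $i=1,\dots,k$, we put
\[
n(P_1,\dots,P_k;F_1,\dots,F_k)=\bigl(N(P_1,F_1)+\dots+N(P_k,F_k)\bigr)\cap S^{d-1}.
\]
This is the mixed spherical polytope of \cite{W1}, because the normal cone of an intersection of polytopes at a point is the sum of their normal cones at that point. Choose an orthonormal basis in each $L(F_i)^\perp$ and list these bases, one after another, as $u_1,\dots,u_r$. The \emph{determinant} $[F_1,\dots,F_k]$ is the $r$-dimensional volume of the parallelepiped spanned by $u_1,\dots,u_r$. It is $0$ if these vectors are linearly dependent, and $1$ if $r=0$ or $k=1$. For the tuples of faces in Theorem \ref{trans}, this is the determinant of \cite[Section 14.1]{SW} that is used in \cite{W1}.

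Everything will follow from one identity.

\begin{theorem}\label{main}
For each local kernel $\Phi$ there is a real function $f$ on the set of cones such that, for all $k\ge1$, $P_1,\dots,P_k\in\cP$ and $A_1,\dots,A_k\in\cB$, and with $x_1=0$,
\begin{align}\label{master}
&\int_{(\R^d)^{k-1}}\Phi\Bigl(\bigcap_{i=1}^kP_i^{x_i},\bigcap_{i=1}^kA_i^{x_i}\Bigr)\,\lambda^{k-1}(d(x_2,\dots,x_k))\\
&\quad=\sum_{F_1\in\cF(P_1)}\cdots\sum_{F_k\in\cF(P_k)}f\Bigl(\sum_{i=1}^kN(P_i,F_i)\Bigr)[F_1,\dots,F_k]\prod_{i=1}^k\lambda_{F_i}(A_i).\nonumber
\end{align}
In particular, the integrand is measurable and integrable. For $k=1$ the left side means $\Phi(P_1,A_1)$, and this case determines $f$ uniquely.
\end{theorem}

Sorting the terms by degree gives Theorems 2.1 and 5.1 of \cite{W1}, which we state next.

\begin{theorem}\label{repr}
A local functional $\varphi$ and its local extension $\Phi$ have unique decompositions $\varphi=\sum_{j=0}^d\varphi^{(j)}$ and $\Phi=\sum_{j=0}^d\Phi^{(j)}$ into parts homogeneous of degree $j$. Each $\Phi^{(j)}$ is a local extension of $\varphi^{(j)}$, and
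\begin{equation}\label{parts}
\begin{split}
\Phi^{(j)}(P,\cdot)&=\sum_{F\in\cF_j(P)}f_j(n(P;F))\,\lambda_F,\\
\varphi^{(j)}(P)&=\sum_{F\in\cF_j(P)}f_j(n(P;F))\,V_j(F),
\end{split}
\end{equation}
with a measurable function $f_j$ on $\wp^{d-1}_{d-j-1}$ that is uniquely determined by $\Phi$. In particular, $\Phi^{(d)}(P,\cdot)=c_d\lambda(P\cap\cdot)$ with a constant $c_d$. If $\Phi\ge0$, then all $f_j$, $\Phi^{(j)}$ and $\varphi^{(j)}$ are nonnegative.
\end{theorem}

\begin{theorem}\label{trans}
Let $\Phi^{(j)}$ and $f_j$ be as in Theorem \ref{repr}, $j\in\{0,\dots,d\}$. For $k\ge2$, $P_1,\dots,P_k\in\cP$ and $A_1,\dots,A_k\in\cB$, and with $x_1=0$,
\begin{align}\label{iter}
&\int_{(\R^d)^{k-1}}\Phi^{(j)}\Bigl(\bigcap_{i=1}^kP_i^{x_i},\bigcap_{i=1}^kA_i^{x_i}\Bigr)\,\lambda^{k-1}(d(x_2,\dots,x_k))\\
&\quad=\sum_{\substack{j\le m_1,\dots,m_k\le d\\ m_1+\dots+m_k=(k-1)d+j}}\Phi^{(j)}_{m_1,\dots,m_k}(P_1,\dots,P_k;A_1\times\dots\times A_k),\nonumber
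\end{align}
where $\Phi^{(j)}_{m_1,\dots,m_k}(P_1,\dots,P_k;\cdot)$ is the finite signed measure
\begin{equation}\label{mixed}
\sum_{\substack{F_i\in\cF_{m_i}(P_i)\\ i=1,\dots,k}}f_j(n(P_1,\dots,P_k;F_1,\dots,F_k))\,[F_1,\dots,F_k]\,\lambda_{F_1}\otimes\dots\otimes\lambda_{F_k}
\end{equation}
(terms with vanishing determinant are read as $0$). This measure is homogeneous of degree $m_i$ in $(P_i,A_i)$. For $k=2$, the extreme terms are
\begin{equation}\label{extreme}
\begin{split}
\Phi^{(j)}_{j,d}(P_1,P_2;A_1\times A_2)&=\Phi^{(j)}(P_1,A_1)\,\lambda(P_2\cap A_2),\\
\Phi^{(j)}_{d,j}(P_1,P_2;A_1\times A_2)&=\lambda(P_1\cap A_1)\,\Phi^{(j)}(P_2,A_2).
\end{split}
\end{equation}
\end{theorem}

\section{Properties of local functionals}

The following lemma defines the function $f$ of Theorem \ref{main}.

\begin{lemma}\label{cone}
Let $\Phi$ be a local kernel.

{\rm(a)} If $A\cap P=\emptyset$, then $\Phi(P,A)=0$.

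{\rm(b)} For each cone $N$ there is a number $f(N)$ such that
\[
\Phi(P,A)=f(N)\,\lambda_{N^\perp}(A)
\]
whenever $A\subset N^\perp$ and $P$ agrees with $N^\circ$ on an open set $U\supset A$.
\end{lemma}

\begin{proof}
(a) We may assume that $A$ is bounded. For large $\|t\|$, the set $A$ lies in the complement of $P\cup(P-t)$, on which these two polytopes agree. Hence $\Phi(P,A)=\Phi(P-t,A)=\Phi(P,A+t)$. The last term tends to $0$ as $\|t\|\to\infty$, since $\Phi(P,\cdot)$ has finite total variation.

(b) For a bounded Borel set $A\subset N^\perp$, put $\mu(A)=\Phi(N^\circ\cap Q,A)$, where $Q$ is a polytope with $A\subset\inte Q$. By locality, the choice of $Q$ is irrelevant, so $\mu$ is a finite signed measure on each bounded Borel subset of $N^\perp$. For $t\in N^\perp$ we have $N^\circ\cap Q^t=(N^\circ\cap Q)^t$, and covariance gives $\mu(A^t)=\mu(A)$. Thus $\mu=f(N)\lambda_{N^\perp}$ for some constant $f(N)$, first on half-open dyadic cubes in $N^\perp$ and then on all bounded Borel sets. If $P,U,A$ are as in the assertion, then $A\subset P$ is bounded, and $P$ agrees with $N^\circ\cap Q$ on $U\cap\inte Q$. Therefore $\Phi(P,A)=\mu(A)$.
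\end{proof}

To apply the lemma, we recall that for a face $F$ of $P$ with $0\in\relint F$,
\begin{equation}\label{near}
P\text{ agrees with }N(P,F)^\circ\text{ on an open set containing }\relint F.
\end{equation}
Indeed, write $P$ as a finite intersection of closed halfspaces. Those with $0$ in the boundary intersect in $N(P,F)^\circ$, and the interiors of the others intersect in the required open set.

\section{Translative integral formulas}

\begin{proof}[Proof of Theorem \ref{main}]
Let $I(x)$, $x=(x_2,\dots,x_k)$, be the integrand in \eqref{master}. Both $I(x)$ and the right side of \eqref{master} are additive in each $A_i$. By Lemma \ref{cone}(a), both vanish if some $A_i$ misses $P_i$. As a polytope is the disjoint union of the relative interiors of its faces, we may assume that $A_i\subset\relint F_i$ with $F_i\in\cF(P_i)$. Only the term belonging to $F_1,\dots,F_k$ then remains on the right. Translating $P_i$ and $A_i$ together changes neither side, so we also assume $0\in\relint F_i$. Put
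\[
N_i=N(P_i,F_i),\quad L_i=L(F_i),\quad N=\sum_{i=1}^kN_i,\quad M=N^\perp=\bigcap_{i=1}^kL_i .
\]
Let $V$ be the orthogonal complement of $M$ in $L_1$. We use the substitution
\[
S:\ Y=V\times L_2\times\dots\times L_k\to(\R^d)^{k-1},\qquad Sy=(y_1-y_2,\dots,y_1-y_k).
\]
It is injective, since $V\cap M=\{0\}$. (For $k=1$, both spaces are single points of mass one.)

\medskip
\emph{The integrand.} If $I(x)\ne0$, there is a point $a\in\bigcap_iA_i^{x_i}$. Write $a=y_1+z$ with $y_1\in V$ and $z\in M$. For $i\ge2$ we have $y_i:=y_1-x_i=(a-x_i)-z\in L_i$, so $x=Sy$. Thus $I$ vanishes outside $S(Y)$.

Now let $y\in Y$. By \eqref{near}, $P_i$ agrees with $N_i^\circ$ on an open set $U_i\supset A_i$. Since $N_i^\circ-y_i=N_i^\circ$, the set $\bigcap_i(P_i-y_i)$ agrees with $\bigcap_iN_i^\circ=N^\circ$ on $\bigcap_i(U_i-y_i)$. Moreover, $\bigcap_i(A_i-y_i)$ lies in this open set and in $M$. Covariance and Lemma \ref{cone}(b) give
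\begin{equation}\label{key}
I(Sy)=\Phi\Bigl(\bigcap_{i=1}^k(P_i-y_i),\bigcap_{i=1}^k(A_i-y_i)\Bigr)=f(N)\int_M\prod_{i=1}^k{\bf1}_{A_i}(y_i+z)\,\lambda_M(dz).
\end{equation}
Hence $I$ is measurable and does not change sign. We integrate \eqref{key} first over $y_i\in L_i$ for $i\ge2$, and then over $y_1+z\in V\oplus M=L_1$. This yields
\begin{equation}\label{fubini}
\int_YI(Sy)\,\lambda_Y(dy)=f(N)\prod_{i=1}^k\lambda_{F_i}(A_i).
\end{equation}

\emph{The Jacobian.} The vectors $u_1,\dots,u_r$ in the definition of $[F_1,\dots,F_k]$ span $M^\perp$, and $r=kd-\sum_i\dim L_i$. So the codimension of $S(Y)$ is
\[
(k-1)d-\Bigl(\sum_{i=1}^k\dim L_i-\dim M\Bigr)=r-\dim M^\perp .
\]
If $u_1,\dots,u_r$ are dependent, then $S(Y)$ is a null set and both sides of \eqref{master} vanish. Otherwise $S$ is bijective. Split the factor of $(\R^d)^{k-1}$ containing $x_i$ as $L_i\oplus L_i^\perp$, and let $s=\dim L_1^\perp$. Then $S$ is block triangular, and its diagonal blocks are $-\mathrm{id}$ on $L_2\times\dots\times L_k$ and
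\[
V\ni y_1\mapsto(\langle y_1,u_{s+1}\rangle,\dots,\langle y_1,u_r\rangle).
\]
So $|\det S|$ is the volume spanned by the orthogonal projections of $u_{s+1},\dots,u_r$ to $V$. As $u_1,\dots,u_s$ is an orthonormal basis of the orthogonal complement of $V$ in $M^\perp$, this equals the volume spanned by $u_1,\dots,u_r$. Thus $|\det S|=[F_1,\dots,F_k]$, and the substitution $x=Sy$ turns \eqref{fubini} into \eqref{master}.

\medskip
\emph{Uniqueness.} Let $W=[-1,1]^d$, let $B$ be the open unit ball, and let $\kappa_j$ be the volume of the $j$-dimensional unit ball. Any cone $N$, of dimension $d-j$ say, is the normal cone of $N^\circ\cap W$ at its face $N^\perp\cap W$. So the case $k=1$ of \eqref{master} forces
\begin{equation}\label{value}
\kappa_jf(N)=\Phi(N^\circ\cap W,N^\perp\cap B).\qedhere
\end{equation}
\end{proof}

\section{Homogeneous parts}

\begin{proof}[Proof of Theorem \ref{repr}]
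Put $f_j(N\cap S^{d-1})=f(N)$ for $\dim N=d-j$, put $c_d=f(\{0\})$, and define $\Phi^{(j)}$ and $\varphi^{(j)}$ by \eqref{parts}. These are homogeneous of degree $j$, and the case $k=1$ of \eqref{master} gives
\[
\Phi(\alpha P,\alpha A)=\sum_{j=0}^d\alpha^j\Phi^{(j)}(P,A),\qquad\alpha>0.
\]
Comparing coefficients shows that the decompositions of $\Phi$ and $\varphi$ are unique. Solving the Vandermonde system for $\alpha=1,\dots,d+1$ expresses $\Phi^{(j)}$ as a fixed linear combination of the local kernels $(P,A)\mapsto\Phi(\alpha P,\alpha A)$. Hence $\Phi^{(j)}$ is a local kernel. The uniqueness of $f_j$ and the assertions on nonnegativity follow from \eqref{value}.

It remains to show that $f_j$ is measurable for $j<d$. For $p=N\cap S^{d-1}\in\wp^{d-1}_{d-j-1}$, let
\[
Q(p)=N^\circ\cap W=\{z\in W:\langle z,u\rangle\le0\text{ for all }u\in p\}.
\]
The only $j$-face of $Q(p)$ meeting $B$ is $N^\perp\cap W$, so $\kappa_jf_j(p)=\Phi^{(j)}(Q(p),B)$. It thus suffices that $p\mapsto Q(p)$ is measurable. If $p_n\to p$ and $Q(p_n)\ni z_n\to z$, then $z\in Q(p)$. Since $W$ is compact, the support function of $Q(p)$ at a fixed vector is therefore upper semicontinuous in $p$. The Hausdorff distance is the supremum of the absolute difference of support functions over a countable dense set of unit vectors. So the distance of $Q(p)$ from any fixed polytope is measurable in $p$, which suffices because $\cP$ is separable.
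\end{proof}

\begin{proof}[Proof of Theorem \ref{trans}]
Apply Theorem \ref{main} to the local kernel $\Phi^{(j)}$. By \eqref{parts} and uniqueness, its function equals $f$ on cones of dimension $d-j$ and vanishes on all other cones. If $F_i\in\cF_{m_i}(P_i)$ and $[F_1,\dots,F_k]\ne0$, then $\sum_iN(P_i,F_i)$ has dimension $\sum_i(d-m_i)$. This equals $d-j$ precisely if $\sum_im_i=(k-1)d+j$, and in that case all $m_i\ge j$. Grouping the terms of \eqref{master} according to $(m_1,\dots,m_k)$ gives \eqref{iter} and \eqref{mixed}.

Dilating $P_i$ and $A_i$ by $\alpha>0$ leaves normal cones and determinants unchanged and multiplies $\lambda_{F_i}(A_i)$ by $\alpha^{m_i}$. This proves the homogeneity. Finally, a $d$-dimensional face has normal cone $\{0\}$ and contributes no vector to the determinant, while $\sum_{F\in\cF_d(P)}\lambda_F=\lambda(P\cap\cdot)$ for every $P\in\cP$. This gives \eqref{extreme}.
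\end{proof}

The global translative formula for $\varphi^{(j)}$ is the case $A_1=\dots=A_k=\R^d$ of \eqref{iter}. We also note that the measurability of $P\mapsto\Phi(P,A)$ was used only to obtain the measurability of $\Phi^{(j)}$ and $f_j$. The integral formulas \eqref{master} and \eqref{iter} hold without this assumption.

\end{document}
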